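\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\title[Stable determination of a memory kernel]{Stable determination of a general memory kernel in nonlinear acoustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Westervelt equation with memory in its principal part, on a known closed Riemannian manifold of dimension at least three. The memory kernel is an arbitrary smooth symmetric tensor depending on position and time. Sources and observations are confined to an arbitrary open set and a finite time interval. If the nonlinear coefficient has no zeros, we prove that these data determine it, together with the whole kernel, with H\"older stability. The estimate holds on every compact subset of the region allowed by finite speed of propagation, and there is no assumption on the geodesic flow. We also show that no H\"older estimate holds for the linear equation. The proof uses finite differences and four interacting Gaussian beams to measure a weak background wave inside the medium. The kernel is then obtained from a Volterra system.
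\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper concerns the recovery of the attenuation law of an acoustic medium from measurements in a small part of it. In materials such as tissue and rock, the stress depends on the history of the strain through a memory kernel. A single exponential kernel leads to the Moore--Gibson--Thompson operator. A real medium has many relaxation times, which vary from point to point, so it is natural to regard the kernel as an arbitrary function of time and position.

Such a kernel is hard to see with linear waves. The asymptotics of a high frequency wave involve only the Taylor series of the kernel at time zero. A low frequency wave feels the whole kernel but has poor spatial resolution. We show that the nonlinearity of the medium allows the two kinds of wave to be used together.

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge3$, and let $T>0$. We write $A_T=(0,T)\times A$ for $A\subset M$. The equation we study is
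\begin{equation}\label{eq:main}
\begin{cases}
L_Gu:=\partial_t^2u-\Delta u-\dv(G*\nabla u)=\partial_t^2(\xi u^2)+f&\text{in }(-\infty,T)\times M,\\
u=0&\text{for }t<0,
\end{cases}
\end{equation}
where $(G*X)(t,x)=\int_0^tG(t',x)X(t-t',x)\,dt'$. The kernel $G$ is a real symmetric $2$-tensor on $M$, smooth in $(t,x)\in[0,T]\times M$. The nonlinear coefficient $\xi\in C^\infty(M)$ is real. We identify vectors and covectors by $g$, and put $G_0=G(0,\cdot)$ and $\square=\partial_t^2-\Delta$.

\subsection{Formulation of the inverse problem}
Let $\omega\subset M$ be a nonempty open set and $d(x)=\dist(x,\omega)$. Let $\mathcal U_K(M_0)$ be the set of pairs $(G,\xi)$ with
\[
\|G\|_{C^K([0,T]\times M)}+\|\xi\|_{C^K(M)}\le M_0,\qquad |\xi|\ge M_0^{-1}.
\]
Fix an integer $s\ge2n+16$. By Proposition \ref{prop:wp}, for small $\epsilon_0>0$ problem \eqref{eq:main} has a unique small solution for each $f$ in
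\[
\mathcal F=\{f\in C_c^\infty(\omega_T;\mathbb R):\ \|f\|_{H^s}\le\epsilon_0\}.
\]
The source-to-solution map is $\Lambda_{G,\xi}(f)=u|_{\omega_T}$.

\medskip\noindent
{\bf Inverse problem.} \emph{Does $\Lambda_{G,\xi}$ determine $G(t,x)$ for positive $t$, with an error bounded by a power of the measurement error?}
\medskip

A wave needs time $d(x)$ to reach $x$, and the same time to return. The natural region for the kernel is therefore
\[
\mathcal D=\{(t,x):\ t\ge0,\ t+2d(x)<T\}.
\]

\subsection{Main assumptions and results}
We assume that $g$ is known, and that the coefficients are known in $\omega$, where the measurements are made.

\begin{theorem}[Stable determination of $G$ and $\xi$]\label{thm:main}
There is $K=K(n,s)$ with the following property. Let $\mathcal K\subset\mathcal D$ be compact, let $M_0>1$, and let $\epsilon_0>0$ be sufficiently small. Then there are $C>0$ and $\mu\in(0,1)$ such that, if $(G_1,\xi_1),(G_2,\xi_2)\in\mathcal U_K(M_0)$ agree for $x\in\omega$ and
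\begin{equation}\label{eq:data}
\|\Lambda_{G_1,\xi_1}(f)-\Lambda_{G_2,\xi_2}(f)\|_{L^2(\omega_T)}\le\delta\qquad\text{for all }f\in\mathcal F,
\end{equation}
then
\[
\sup_{(t,x)\in\mathcal K}\bigl(|G_1(t,x)-G_2(t,x)|+|\xi_1(x)-\xi_2(x)|\bigr)\le C\delta^\mu .
\]
\end{theorem}

The next theorem shows that the nonlinearity is essential, even for scalar kernels and a large set $\omega$.

\begin{theorem}[Instability for the linear equation]\label{thm:lin}
Let $B\subset M\setminus\overline\omega$ be open and nonempty, $0<t_1<t_2<T$, and $K\in\mathbb N$. There are scalar multiples $G_k^\pm$ of $g$, $k\in\mathbb N$, supported in $(t_1,t_2)\times B$ and bounded in $C^K$, such that for large $k$ and every $N$,
\[
\|G_k^+-G_k^-\|_{L^\infty}\ge ck^{-K},\qquad
\|\Lambda_{G_k^+,0}-\Lambda_{G_k^-,0}\|_{L^2(\omega_T)\to L^2(\omega_T)}\le C_Nk^{-N}.
\]
\end{theorem}

\begin{remark}
The kernel need not be analytic in time, separable, isotropic or of one sign. The metric may have conjugate points and trapped geodesics. Taking for $\omega$ the complement of a closed domain gives the setting of exterior measurements.
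\end{remark}

\begin{remark}
By finite speed of propagation, the values of $G$ on $\{t+2d(x)>T\}$ affect none of the linearizations of $\Lambda_{G,\xi}$ at zero. In this sense the region $\mathcal D$ is maximal. We do not optimize $\mu$, and we do not recover $g$.
\end{remark}

\noindent{\bf Convention.} We write $X\approx Y$ on a set if $\sup|X-Y|\le C\delta^\mu$ there, for some $C,\mu>0$ that are independent of $\delta$ and of the coefficients in $\mathcal U_K(M_0)$. We may assume that $\delta$ is positive and small. We will often use the following consequence of interpolation on a fixed compact Lipschitz domain:
\begin{equation}\label{eq:interp}
\|X\|_{L^2}\le C\delta^\mu\ \text{ and }\ \|X\|_{C^{k+1}}\le C\quad\Longrightarrow\quad \partial^\alpha X\approx0\ \text{ for }|\alpha|\le k.
\end{equation}

\subsection{Related literature}
The recovery of scalar memory kernels from boundary data in Euclidean domains was studied in \cite{BDU,Dy,Ja}. Carleman estimates give stability for coefficients that depend on the spatial variable only; see \cite{dBO} and the recent H\"older estimate in \cite{DD}. Two recent papers are the closest to our problem. Covi, de Hoop and Salo \cite{CdHS} show that the source-to-solution map of the linear viscoacoustic equation determines the sound speed and all time derivatives of the kernel at $t=0$. Grebnev and Stefanov \cite{GS} recover the leading term and the full jet at $t=0$ of a singular kernel. For a smooth kernel, the jet does not determine any value at a positive time. We know of no earlier H\"older estimate for a general kernel, and by Theorem \ref{thm:lin} there is none for the linear equation.

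Our starting point is the work of Fu, Qiu, Zheng and Zhou \cite{FQZZ} on the Jordan--Moore--Gibson--Thompson equation. They combine finite differences with Gaussian beams that are estimated uniformly over a family of geodesics. They choose the frequency and the amplitude as powers of $\delta$, and recover time-independent coefficients one after another from ray transforms, under a foliation condition. We follow this scheme, but the main unknown in our ray transform is a wave rather than a coefficient.

The use of nonlinear interactions in inverse problems goes back to Kurylev, Lassas and Uhlmann \cite{KLU}. Interactions of three waves that return a signal to the source region appear in \cite{CLOP}, and their treatment by Gaussian beams in \cite{FO}. Stability by finite differences is developed in \cite{LLPT}. For the Westervelt equation without memory, see \cite{AUZ,UZ,We}. Linearization at a nonzero solution is used for inverse source problems in \cite{LLPoT}. That a low frequency pump shifts the phase of a high frequency probe is an old idea in ultrasound \cite{ISL}, and the use of internal fields to stabilize an inverse problem is the principle of hybrid imaging \cite{Bal}. The use of oscillating coefficients to prove instability is classical \cite{Ma}.

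The new step is to probe a background wave of amplitude $\lambda^{-1}$ with four beams of frequency $\lambda$. At this scale the background leaves the rays unchanged and enters only the transport equations. The phase of the interaction is then a sum of four ray integrals of the background, and we invert this sum locally. This determines the linear waves inside $M$ with H\"older stability.

Section \ref{sec:rays} treats the ray transforms, and Section \ref{sec:wp} the forward problem. Special solutions are constructed in Section \ref{sec:beams}. Section \ref{sec:lin} contains the linearization and the four-wave identity. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:concl} concludes.

\section{Ray transforms along minimizing geodesics}\label{sec:rays}

Fix $x_*\in M\setminus\omega$ and $\eta>0$ with $T-2d_*\ge12\eta$, where $d_*=d(x_*)$. Take a minimizing geodesic of length less than $d_*+\eta$ from a point of $\omega$ to $x_*$, and let $o\in\omega$ be an interior point of it. Then $x_*$ is not in the cut locus of $o$. Put
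\[
r(x)=\dist(x,o),\qquad \nu=\nabla r,\qquad r_*=r(x_*)<d_*+\eta .
\]
Choose $\rho\in(0,\eta)$ so that $\overline{B(o,4\rho)}\subset\omega$ and the geodesic from $o$ through $x_*$ has no cut point up to length $r_*+2\rho$. Let $\mathcal T$ be a thin closed sector around this geodesic, made of the radial segments $\rho\le r\le r_*+\rho$. Let
\[
\mathcal I=[d_*+3\eta,\,T-d_*-3\eta].
\]
Then $t\pm r(x)\in[\eta,T-\eta]$ for $(t,x)\in\mathcal I\times\mathcal T$.

For $x\in\mathcal T$, parametrize the unit vectors near $\nu$ by
\[
v(y)=\frac{(1-|y|^2)\nu+2y}{1+|y|^2},\qquad y\in\nu^\perp\subset T_xM .
\]
The cut distance is continuous. Hence there is $\sigma\in(0,1/10)$ such that, for $|y|\le3\sigma$, the segment $\exp_x(\tau v(y))$, $-r(x)\le\tau\le0$, contains no cut point of $x$ and stays within distance $\rho$ of $\exp_x(\tau\nu)$. For a function $F(t,x)$ and a symmetric $2$-tensor $H(x)$, define
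\[
IF(t,x,v)=\int_{-r(x)}^0F(t+\tau,\gamma(\tau))\,d\tau,\qquad
IH(x,v)=\int_{-r(x)}^0H(\dot\gamma,\dot\gamma)\,d\tau,\qquad \gamma(\tau)=\exp_x(\tau v),
\]
and
\[
I^+F(t,x)=\int_0^{r(x)}F(t+\tau,\exp_x(-\tau\nu))\,d\tau .
\]
Let $\mathbf X$ be the geodesic vector field. If $F$ and $H$ vanish over $B(o,4\rho)$, the lower limits of integration contribute nothing to the derivatives, and
\begin{equation}\label{eq:transport}
(\partial_t+\mathbf X)IF=F,\qquad \mathbf X\,IH=H(v,v).
\end{equation}

\subsection{Resonant quadruples}
Let $\mathcal P$ be the compact set of parameters $(t_0,x,y,z)$ with
\[
t_0\in\mathcal I,\quad x\in\mathcal T,\quad y,z\in\nu^\perp,\quad |y|\le2\sigma,\quad \sigma/2\le|z|\le\sigma .
\]
To each parameter we associate directions and frequencies
\[
\begin{aligned}
v_1&=v(y+z),& v_2&=v(y-z),& v_3&=v(y),& v_4&=-\nu,\\
\kappa_1&=1+|y+z|^2,&\kappa_2&=1+|y-z|^2,&\kappa_3&=-2(1+|y|^2),&\kappa_4&=-2|z|^2 .
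\end{aligned}
\]
Put $\zeta_l=\kappa_l(-dt+v_l)$ and $\gamma_l(t)=\exp_x((t-t_0)v_l)$. Let $p(\zeta)=-\zeta_t^2+|\zeta_x|^2$ be the principal symbol of $\square$.

\begin{lemma}\label{lem:quad}
On $\mathcal P$ we have $\sum_l\zeta_l=0$, and $\kappa_i+\kappa_j\neq0$ for $1\le i<j\le3$. Moreover,
\begin{equation}\label{eq:coef}
\sum_{1\le i<j\le3}\frac{(\kappa_i+\kappa_j)^2}{p(\zeta_i+\zeta_j)}=-1-|y|^2+\frac{\langle y,z\rangle^2}{|z|^2}\le-1,
\end{equation}
and $\dist(\gamma_1(t),\gamma_4(t))\ge c|t-t_0|$ for $|t-t_0|\le r(x)$.
\end{lemma}

\begin{proof}
Let $e(y)=-(1+|y|^2)dt+(1-|y|^2)\nu+2y$. Then $\zeta_{1,2}=e(y\pm z)$ and $\zeta_3=-2e(y)$, and their sum is $2|z|^2(-dt-\nu)=-\zeta_4$. The Lorentzian product of $e(y)$ and $e(y')$ is $-2|y-y'|^2$. Hence
\[
p(\zeta_1+\zeta_2)=-16|z|^2,\qquad p(\zeta_1+\zeta_3)=p(\zeta_2+\zeta_3)=8|z|^2 .
\]
Also $\kappa_1+\kappa_2=2(1+|y|^2+|z|^2)$, and $\kappa_{1,2}+\kappa_3=|z|^2-|y|^2-1\pm2\langle y,z\rangle<0$. Substitution gives \eqref{eq:coef}.

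Suppose that $\gamma_1(t)=\gamma_4(t)$ with $0<|t-t_0|\le r(x)$. Then two distinct geodesics of length $|t-t_0|$ join this point to $x$. This is impossible, since $\gamma_1$ has no cut point for $t<t_0$, and $\gamma_4$ has none for $t>t_0$. The last assertion now follows from $v_1\ne v_4$ and compactness.
\end{proof}

\subsection{Stable inversion}
Suppressing $(t_0,x)$, write
\[
S(y)=(1+|y|^2)\,IF(t_0,x,v(y)),\qquad A(y)=IH(x,v(y)).
\]
The interaction of four beams will produce the two quantities
\begin{align}
\Theta_F&=S(y+z)+S(y-z)-2S(y)+2|z|^2I^+F,\label{eq:Theta}\\
\Xi_{\ell,H}&=4\ell(x)+A(y+z)+A(y-z)+A(y)+A(0).\label{eq:Xi}
\end{align}

\begin{lemma}\label{lem:inv}
Let the functions $F(t,x)$, $\ell(x)$ and the tensor $H(x)$ be bounded in $C^{12}$ and vanish over $B(o,4\rho)$.
\begin{enumerate}
\item[(i)] If $\Xi_{\ell,H}\approx0$ on $\mathcal P$, then $\ell\approx0$ on $\mathcal T$.
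\item[(ii)] If $\Theta_F\approx0$ on $\mathcal P$, then $F\approx0$ on $\mathcal I\times\mathcal T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:interp} we may differentiate the approximate identities below. The operators $\partial_{y_a}\partial_{y_b}-\partial_{z_a}\partial_{z_b}$ annihilate all functions of $y+z$ and of $y-z$. We will also use that a quadratic polynomial which is $\approx0$ on a fixed spherical cap is $\approx0$ on the whole sphere, because all norms on a finite-dimensional space are equivalent.

(i) Applying these operators to \eqref{eq:Xi} gives $\nabla^2A\approx0$ for $|y|\le2\sigma$. Applying $\partial_y$ at $y=0$ then gives $3\nabla A(0)\approx0$. So $A\approx A(0)$ on this ball, and \eqref{eq:Xi} yields $IH(x,v)+\ell(x)\approx0$ on the corresponding cap. By \eqref{eq:transport},
\[
H(v,v)+d\ell(v)\approx0 .
\]
The odd part in $v$ gives $d\ell\approx0$. We integrate along the radial segments, starting from $r=\rho$, where $\ell=0$.

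(ii) Applying the same operators to \eqref{eq:Theta} gives $\nabla^2S\approx-2(I^+F)\,\mathrm{Id}$. Therefore
\[
S(y)\approx S(0)+\langle\nabla S(0),y\rangle-|y|^2I^+F,\qquad |y|\le2\sigma .
\]
After division by $1+|y|^2$, this reads
\[
IF(t,x,v)\approx\alpha(t,x)+\langle Y(t,x),v\rangle,
\]
where
\[
2\alpha=S(0)-I^+F,\qquad 2Y=(S(0)+I^+F)\,\nu+\nabla S(0).
\]
The function $\alpha$ and the vector field $Y$ are bounded in $C^{11}$. They vanish for $r(x)\le2\rho$, since the segments involved then lie in $B(o,4\rho)$. By \eqref{eq:transport},
\[
F\approx\partial_t\alpha+\langle\nabla\alpha+\partial_tY,v\rangle+\langle\nabla_vY,v\rangle .
\]
Let $\mathcal CY$ be the trace-free symmetric part of $\nabla Y$. Separating spherical harmonics in $v$, we obtain
\begin{equation}\label{eq:three}
\mathcal CY\approx0,\qquad \nabla\alpha+\partial_tY\approx0,\qquad F\approx\partial_t\alpha+\tfrac1n\dv Y .
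\end{equation}

For $n\ge3$, the conformal Killing fields of $\mathbb R^n$ are polynomials of degree at most two, by Liouville's theorem. Thus the linear map that sends the third derivatives of $Y$ at a point to the principal part of $\nabla^2\mathcal CY$ is injective. It follows that
\[
|\nabla^3Y|\le C\bigl(|\nabla^2\mathcal CY|+|Y|+|\nabla Y|+|\nabla^2Y|\bigr).
\]
For fixed $t$, apply Gr\"onwall's inequality to $(Y,\nabla Y,\nabla^2Y)$ along each radial segment. This gives $Y\approx0$, and then $\partial_tY\approx0$ by \eqref{eq:interp}. The second relation in \eqref{eq:three} now gives $\alpha\approx0$, and the third gives $F\approx0$.
\end{proof}

\section{Well-posedness of the forward problem}\label{sec:wp}

Let $H^k_+$ be the space of functions in $H^k((-\infty,T)\times M)$ that vanish for $t<0$. Below, $\|G\|_{C^K}+\|\xi\|_{C^K}\le M_0$, and $K$ is large in terms of $k$ and $n$.

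\begin{proposition}\label{prop:wp}
{\rm(i)} Let $k\ge1$, and let $V$ be real with $|V|\le1/4$ and $\|V\|_{C^{k+3}}\le M_1$. For $F\in H_+^k$, the equation
\[
L_Gv-2\partial_t^2(Vv)=F
\]
has a unique solution $v\in H_+^{k+1}$, and $\|v\|_{H^{k+1}}\le C\|F\|_{H^k}$. The same holds for the transposed operator, acting on functions that vanish for $t>T$.

{\rm(ii)} If $V=0$, $E\subset M$, and $F$ vanishes for $t<t_1+\dist(x,E)$, then so does $v$.

{\rm(iii)} Let $k\ge2n+16$. If $f\in H^k_+$ is real and small, then \eqref{eq:main} has a unique small solution, and $\|u\|_{H^k}\le C\|f\|_{H^k}$.

The constants are uniform in $G$, $\xi$ and $V$.
\end{proposition}

\begin{proof}
All functions vanish for $t<0$, so the equation is equivalent to its time derivative. We have
\[
\partial_t\dv(G*\nabla v)=\dv(G_0\nabla v)+\dv(\partial_tG*\nabla v).
\]
The differentiated equation therefore has the principal part $\partial_t\bigl((1-2V)\partial_t^2-\Delta\bigr)$, which is strictly hyperbolic of order three. The remaining terms are differential operators of order at most two, and the memory term $\dv(\partial_tG*\nabla v)$.

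The standard energy \cite[Section 23.2]{Ho} controls two derivatives of $v$. The memory term is bounded by the time integral of this energy, and the same is true at higher orders. Iteration and Gr\"onwall's inequality prove (i). After time reversal, the transposed operator has the same form.

The memory term at $(t,x)$ involves only the points $(t',x)$ with $t'\le t$. These lie in every backward cone that contains $(t,x)$. Thus the energy estimate on cones is unchanged, which gives (ii).

For (iii), the differentiated equation is quasilinear with principal part $\partial_t\bigl((1-2\xi u)\partial_t^2-\Delta\bigr)$. The usual iteration for small solutions \cite[Chapter 16]{Ta} applies, with the memory term estimated as above.
\end{proof}

\section{Construction of Gaussian beams and progressing waves}\label{sec:beams}

Let $\lambda$ be large and let $W(t,x)$ be real. The function $W$ may depend on $\lambda$. Consider
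\[
L_{G,W}v=L_Gv-2\lambda^{-1}\partial_t^2(Wv).
\]
We fix an accuracy $J=J(n)$, large enough for Proposition \ref{prop:four}. A \emph{remainder} is a function that is $O(\lambda^{-J})$ in $H^{n+8}(M_T)$. Each expansion below has finitely many terms. Its constants are uniform when $G$, $\xi$ and $W$ are bounded in $C^{k_0}$, for some $k_0=k_0(n)\ge12$.

\subsection{The memory term on oscillatory functions}
Suppose that $a$ vanishes for $t\le0$, and that $\im\Phi\ge0$ and $|\Phi_t|\ge c$ on $\supp a$. Repeated integration by parts in the convolution gives, for any $N$,
\[
G*(e^{i\lambda\Phi}a)=e^{i\lambda\Phi}\Bigl(\frac{G_0a}{i\lambda\Phi_t}+\sum_{j=2}^N\lambda^{-j}D_ja\Bigr)+O(\lambda^{-N}).
\]
Here the $D_j$ are differential operators, and each derivative of the error costs one power of $\lambda$. Thus, up to a remainder,
\begin{equation}\label{eq:conj}
L_{G,W}(e^{i\lambda\Phi}a)=e^{i\lambda\Phi}\Bigl(\lambda^2p(d\Phi)a+\lambda\mathcal Aa+\sum_{j\ge0}\lambda^{-j}\mathcal A_ja\Bigr).
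\end{equation}
The sum is finite, the $\mathcal A_j$ are differential operators, and
\begin{equation}\label{eq:A}
\mathcal Aa=i\Bigl(2\Phi_ta_t-2\langle\nabla\Phi,\nabla a\rangle+(\square\Phi)a-\frac{G_0(\nabla\Phi,\nabla\Phi)}{\Phi_t}\,a\Bigr)+2\Phi_t^2Wa .
\end{equation}
For the transposed operator, and $a$ vanishing near $t=T$, the same formulas hold with the sign of the $G_0$ term in \eqref{eq:A} reversed.

\subsection{Gaussian beams}
Let $\gamma:[0,T]\to M$ be a unit speed geodesic and $\kappa\ne0$. We use the following classical fact \cite{Ra,KKL}; see also \cite[Section 4]{FQZZ}. For each $N$ there is a smooth phase $\varphi$ near the ray $\{(t,\gamma(t))\}$ such that
\[
\begin{gathered}
\varphi=0\ \text{ and }\ d\varphi=\kappa(-dt+\dot\gamma)\ \text{ on the ray},\\
\im\varphi\ge c\dist(x,\gamma(t))^2,\qquad p(d\varphi)=O\bigl(\dist(x,\gamma(t))^N\bigr).
\end{gathered}
\]
Its Taylor coefficients solve ordinary differential equations that involve only $g$. The bounds are therefore uniform over all geodesics and over $\kappa$ in a compact subset of $\mathbb R\setminus\{0\}$.

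Let $\varphi_l$ be such a phase for the pair $(\gamma_l,\kappa_l)$ of Section \ref{sec:rays}. Let $\chi_l$ be a cutoff to a thin tube around the $l$-th ray, equal to one near the ray. Fix $0\le\beta\in C_c^\infty(0,\rho/2)$ with integral one, and set
\[
\beta_l(t)=\beta(t-t_0+r(x))\quad(l\le3),\qquad \beta_4(t)=\beta(t_0+r(x)-t).
\]
Define the sources
\begin{equation}\label{eq:sources}
f_l=\mp2i\kappa_l\lambda\,\beta_l(t)\exp\Bigl(\int_{t_0}^t\frac{\square\varphi_l(t',\gamma_l(t'))}{2\kappa_l}\,dt'\Bigr)\chi_l\,e^{i\lambda\varphi_l},
\end{equation}
with the upper sign for $l\le3$ and the lower sign for $l=4$. They are supported in $B(o,4\rho)_T$ and do not depend on $G$, $\xi$ or $W$. Let $w_l$ be the forward solution of $L_{G,W}w_l=f_l$ for $l\le3$. Let $w_4$ be the backward solution of $L_{G,W}^tw_4=f_4$.

\begin{lemma}\label{lem:beam}
Up to a remainder, $w_l=e^{i\lambda\varphi_l}a_l$. The amplitude $a_l$ is supported in the $l$-th tube and is bounded, with as many derivatives as we need. It vanishes for $t\le t_0-r(x)$ if $l\le3$, and for $t\ge t_0+r(x)$ if $l=4$. Up to $O(\lambda^{-1})$,
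\begin{align}
a_l(t_0,x)&=\int\beta_l(t)\exp\Bigl(\int_t^{t_0}\bigl(\tfrac12G_0(\dot\gamma_l,\dot\gamma_l)-i\kappa_lW\bigr)dt'\Bigr)dt,\qquad l\le3,\label{eq:al}\\
a_4(t_0,x)&=\int\beta_4(t)\exp\Bigl(\int_{t_0}^t\bigl(\tfrac12G_0(\dot\gamma_4,\dot\gamma_4)+i\kappa_4W\bigr)dt'\Bigr)dt,\label{eq:a4}
\end{align}
where the inner integrals are taken along the rays. All bounds are uniform on $\mathcal P$.
\end{lemma}

\begin{proof}
Write $f_l=\lambda e^{i\lambda\varphi_l}b$ and seek $a_l=\sum_j\lambda^{-j}a_{l,j}$. By \eqref{eq:conj}, we need $\mathcal Aa_{l,0}=b$, and then equations for $\mathcal Aa_{l,j}$ whose right sides are given by the preceding terms. It suffices to solve these to a high finite order on the ray.

The vector field in $\mathcal A$ is tangent to the ray. Hence the transverse Taylor coefficients of each $a_{l,j}$ satisfy a triangular system of linear ordinary differential equations in $t$. We solve it with zero data before the source, or after the source if $l=4$, and multiply by $\chi_l$. Since $\dist(x,\gamma_l(t))^N|e^{i\lambda\varphi_l}|\le C\lambda^{-N/2}$, the error in the equation is a remainder. By Proposition \ref{prop:wp}(i), so is the error in the solution.

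On the ray, \eqref{eq:A} gives
\[
\dot a_{l,0}=\Bigl(\frac{\square\varphi_l}{2\kappa_l}\pm\frac12G_0(\dot\gamma_l,\dot\gamma_l)-i\kappa_lW\Bigr)a_{l,0}+\frac{i}{2\kappa_l}\,b,
\]
with the upper sign for $l\le3$. Integration, together with \eqref{eq:sources}, yields \eqref{eq:al} and \eqref{eq:a4}.
\end{proof}

\begin{lemma}\label{lem:pair}
For $1\le i<j\le3$, let $w_{ij}$ be the forward solution of $L_{G,W}w_{ij}=\partial_t^2(\xi w_iw_j)$. If the tubes are thin enough, then $w_{ij}=e^{i\lambda(\varphi_i+\varphi_j)}a_{ij}$ up to a remainder. Here $a_{ij}$ is bounded in $C^3$, is supported in $\supp a_i\cap\supp a_j$, and satisfies
\[
a_{ij}(t_0,x)=-\frac{(\kappa_i+\kappa_j)^2}{p(\zeta_i+\zeta_j)}\,\xi a_ia_j(t_0,x)+O(\lambda^{-1}).
\]
\end{lemma}

\begin{proof}
The geodesic flow is invertible, so $(\gamma_i,\dot\gamma_i)$ and $(\gamma_j,\dot\gamma_j)$ stay a fixed distance apart on $[0,T]$. Wherever the tubes overlap, the two directions are therefore uniformly distinct. A combination of two distinct null directions with nonzero coefficients is not null. Thus $\Phi=\varphi_i+\varphi_j$ satisfies $|p(d\Phi)|\ge c$ on the overlap. Also $|\Phi_t|\ge c$ there, because $\kappa_i+\kappa_j\ne0$.

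We can now solve \eqref{eq:conj} term by term by dividing by $p(d\Phi)$. The leading term is $-\Phi_t^2\xi a_ia_j/p(d\Phi)$. If the expansions in Lemma \ref{lem:beam} are taken far enough, Proposition \ref{prop:wp}(i) shows that the error is a remainder.
\end{proof}

\subsection{Progressing waves}
The kernel will be read off from waves with a sharp front, which we construct by Hadamard's method. Put $h_k(t)=t_+^k/k!$ and $t_*=r_*+5\eta$.

\begin{lemma}\label{lem:front}
Let $m\ge n+8$, and let $K$ be large in terms of $m$. Let $\theta$ be a unit vector at $x_*$ close to $\nu(x_*)$. Put $o'=\exp_{x_*}(-r_*\theta)$ and $r'=\dist(\cdot,o')$. For each $x$ near $x_*$ there is a real source $f$, bounded in $H^{m-1}$ and compactly supported in $[4\eta,T)\times\omega$, with the following property.

The solution of $L_Gu=f$ is bounded in $C^2$. At the point $x$, the derivatives $\nabla u$ and $\nabla^2u$ vanish for $t<t_*$. For $t<t_*+\rho$,
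\begin{equation}\label{eq:front}
\partial_t^{m-1}\nabla^2u=a\,\nabla r'\otimes\nabla r'\,\delta_{t_*}+O(1),\qquad
\partial_t^{m}\nabla u=-a\,\nabla r'\,\delta_{t_*}+O(1).
\end{equation}
Here $\delta_{t_*}$ is the Dirac mass, $c\le a\le C$, and $O(1)$ denotes bounded functions of $t$. The bounds are uniform in $x$ and $G$.
\end{lemma}

\begin{proof}
The function $r'$ is smooth on a sector with vertex $o'$, around the geodesic through $x_*$, for $0<r'\le r_*+3\rho/2$. We take $x$ so close to $x_*$ that $|r'(x)-r_*|\le\rho/2$. Put $t'=t_*-r'(x)\ge4\eta$ and $\psi=t-t'-r'$.

Taylor expansion of $G$ at $t=0$ gives $G*h_k(\psi)\sim\sum_{j\ge0}\partial_t^jG(0,\cdot)\,h_{k+j+1}(\psi)$, with errors as regular as we wish. For a time-independent amplitude $a$, it follows that
\[
L_G\bigl(a\,h_k(\psi)\bigr)\sim\bigl(2\partial_{r'}+\Delta r'-G_0(\nabla r',\nabla r')\bigr)a\;h_{k-1}(\psi)+\sum_{j\ge k}(B_{j-k}a)\,h_j(\psi),
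\]
where the $B_j$ are differential operators.

Choose a smooth $b\ge0$, supported in the part $\rho/4<r'<\rho/2$ of the sector, and not identically zero on the geodesic through $x_*$. Let $f=\chi(t)\,b\,h_{m-1}(\psi)$, where $\chi=1$ for $t\le t'+\rho$ and $\chi=0$ for $t\ge t'+2\rho$. Then $f-b\,h_{m-1}(\psi)$ is smooth.

Set $m'=m+n+4$. We solve the radial transport equations successively, with zero data for $r'\le\rho/4$. This gives $\tilde u=\sum_{k=m}^{m'}a_kh_k(\psi)$ such that, for $t\le t_*+\rho$, the function $L_G\tilde u-f$ is bounded in $H^{m'}$ and supported in $\{\psi\ge0\}$. The amplitudes remain supported in the sector, and $a_m\ge c$ near $x_*$.

By Proposition \ref{prop:wp}, the difference $u-\tilde u$ is bounded in $C^{m+4}$ for these times and is supported in $\{\psi\ge0\}$. Differentiating $\tilde u$ gives \eqref{eq:front} with $a=a_m(x)$. The global $C^2$ bound follows from $\|u\|_{H^m}\le C$.
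\end{proof}

\section{Linearization method and the four-wave identity}\label{sec:lin}

\subsection{Finite differences at a background solution}
Let $f_0\in\frac12\mathcal F$, and let $U$ be the corresponding solution of \eqref{eq:main}. Denote by $\mathcal R$ the forward inverse of $L_G-2\partial_t^2(\xi U\,\cdot)$, and put $\mathcal N(v,w)=\mathcal R\,\partial_t^2(\xi vw)$. For $f_1,f_2,f_3\in C_c^\infty(\omega_T;\mathbb C)$, let $w_l=\mathcal Rf_l$ and define
\begin{equation}\label{eq:Z}
Z=4\sum_{1\le i<j\le3}\mathcal N\bigl(w_k,\mathcal N(w_i,w_j)\bigr),\qquad \{i,j,k\}=\{1,2,3\}.
\end{equation}
Let $Z_1$ and $Z_2$ denote this function for the two media, with the same $f_0,\dots,f_3$.

\begin{lemma}\label{lem:fd}
Under \eqref{eq:data}, $\ \|Z_1-Z_2\|_{L^2(\omega_T)}\le C\delta^{1/4}\prod_{l=1}^3\|f_l\|_{H^s}$.
\end{lemma}

\begin{proof}
By trilinearity we may assume that the $f_l$ are real and have norm one. Let $u(f_0+h)$ be the solution with source $f_0+h$, and put $q=u(f_0+h)-U$. Then
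\[
L_Gq-\partial_t^2\bigl(\xi(u(f_0+h)+U)q\bigr)=h .
\]
Proposition \ref{prop:wp} gives $\|q\|_{H^{n+9}}\le C\|h\|_{H^s}$. It also shows that $\mathcal N$ maps $H^j_+\times H_+^j$ to $H_+^{j-1}$ for $n+7\le j\le n+9$.

We have $q=q_1+\mathcal N(q,q)$, where $q_1=\mathcal Rh$. Put $q_2=\mathcal N(q_1,q_1)$ and $q_3=2\mathcal N(q_1,q_2)$. Then
\[
\begin{aligned}
q-q_1-q_2&=\mathcal N(q-q_1,q+q_1),\\
q-q_1-q_2-q_3&=2\mathcal N(q_1,q-q_1-q_2)+\mathcal N(q-q_1,q-q_1).
\end{aligned}
\]
Hence the last expression is $O(\|h\|_{H^s}^4)$ in $L^2$. Consequently, for $0<\varepsilon\le\epsilon_0/6$,
\[
\varepsilon^{-3}\sum_{E\subset\{1,2,3\}}(-1)^{3-|E|}\,u\Bigl(f_0+\varepsilon\sum_{l\in E}f_l\Bigr)=Z+O_{L^2}(\varepsilon).
\]
Subtracting these identities for the two media gives the bound $C(\delta\varepsilon^{-3}+\varepsilon)$. We choose $\varepsilon=\delta^{1/4}$.
\end{proof}

\subsection{The four-wave identity}
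Suppose that $W=\lambda\xi U$ is bounded in $C^{k_0}$. Then $\mathcal R$ is the inverse of $L_{G,W}$. Take the sources \eqref{eq:sources}, and put $Q=\int_{M_T}Zf_4\,dV_g\,dt$.

\begin{proposition}\label{prop:four}
There is a function $c_{\mathcal P}$ on $\mathcal P$, independent of $G$, $\xi$, $U$ and $\lambda$, with $c\le|c_{\mathcal P}|\le C$, such that uniformly on $\mathcal P$
\[
\lambda^{(n-3)/2}\,Q=c_{\mathcal P}\,\xi(x)^2\prod_{l=1}^4a_l(t_0,x)+O(\lambda^{-1/2}).
\]
\end{proposition}

\begin{proof}
Insert $f_4=L^t_{G,W}w_4$ and integrate by parts. By \eqref{eq:Z},
\[
Q=4\sum_{1\le i<j\le3}\int_{M_T}\xi\,w_k\,w_{ij}\,\partial_t^2w_4\,dV_g\,dt .
\]
We substitute the expressions from Lemmas \ref{lem:beam} and \ref{lem:pair}. If $J$ is large enough in terms of $n$, the remainders contribute $O(\lambda^{-n})$. What is left is an integral with phase $\Phi=\sum_{l=1}^4\varphi_l$. Its amplitude is supported in $\supp a_1\cap\supp a_4$, where $|t-t_0|\le r(x)$.

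By Lemma \ref{lem:quad}, $\Phi$ and $d\Phi$ vanish at $(t_0,x)$, and on this support
\[
\im\Phi(t,x')\ge c\bigl(|t-t_0|^2+\dist(x',x)^2\bigr).
\]
Rescale by $\lambda^{1/2}$ around $(t_0,x)$. The integral equals $\lambda^{-(n+1)/2}$ times the value of the amplitude at this point, times a Gaussian integral, up to an error smaller by a factor $\lambda^{-1/2}$. The Gaussian integral depends only on the Hessian of $\Phi$, and is bounded above and away from zero. The amplitude at $(t_0,x)$ is
\[
4\lambda^2\kappa_4^2\,\xi^2a_1a_2a_3a_4\sum_{1\le i<j\le3}\frac{(\kappa_i+\kappa_j)^2}{p(\zeta_i+\zeta_j)}+O(\lambda).
\]
By \eqref{eq:coef}, the sum is bounded away from zero.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We keep the notation of Section \ref{sec:rays} and put $\widetilde G=G_1-G_2$. Fix $s_1\ge s$ such that $H^{s_1-1}(M_T)\subset C^{k_0}$, and let $m=s_1+1$. We choose $K$ large enough for Proposition \ref{prop:wp} up to order $s_1$, for Section \ref{sec:beams}, and for Lemma \ref{lem:front} with this $m$. It depends only on $n$ and $s$. Let $B\subset\mathcal T$ be a closed ball with centre $x_*$ and radius less than $\eta$.

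\subsection{Stable determination of $\xi$ and of the interior waves}

\begin{proposition}\label{prop:int}
Under the assumptions of Theorem \ref{thm:main}, $\xi_1\approx\xi_2$ on $B$. Moreover, let $f$ be compactly supported in $[4\eta,T)\times\omega$ with $\|f\|_{H^{s_1}}\le1$, and let $u_j\in H^{s_1}_+$ solve $L_{G_j}u_j=f$. Then, uniformly in $f$,
\[
\partial^\alpha(u_1-u_2)\approx0\quad\text{on }[0,T-d_*-3\eta]\times B,\qquad |\alpha|\le2 .
\]
\end{proposition}

\begin{proof}
By linearity and density, we may assume that $f$ is real and smooth, and that $\|f\|_{H^{s_1}}\le c_0$ for a small fixed $c_0$. Let $U_j$ solve \eqref{eq:main} in the $j$-th medium with source $f_0=f/\lambda$. By Proposition \ref{prop:wp}, $\lambda U_j=u_j+O(\lambda^{-1})$ in $H^{s_1-1}$. Hence $W_j=\lambda\xi_jU_j$ is bounded in $C^{k_0}$, and
\[
W_j=\xi_ju_j+O(\lambda^{-1}).
\]
We choose $c_0$ so that $\sum_l|\kappa_l|\,T\,\|W_j\|_{L^\infty}\le\frac12$ for large $\lambda$.

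Condition \eqref{eq:data} gives $\|u_1-u_2\|_{L^2(\omega_T)}\le C(\lambda\delta+\lambda^{-1})$ for every large $\lambda$. Taking $\lambda=\delta^{-1/2}$ here and using \eqref{eq:interp}, we get $u_1\approx u_2$ over compact subsets of $\omega$. Let $\chi_0\in C_c^\infty(\omega)$ equal one on $B(o,4\rho)$, and set
\[
F=(1-\chi_0)(\xi_1u_1-\xi_2u_2),\qquad H=\widetilde G(0,\cdot),\qquad \ell=\log(\xi_1/\xi_2).
\]
The ratio $\xi_1/\xi_2$ is positive, since it has no zeros and equals one on $\omega$. Thus $F$, $H$ and $\ell$ satisfy the hypotheses of Lemma \ref{lem:inv}, and
\begin{equation}\label{eq:F}
F\approx\xi_1u_1-\xi_2u_2\quad\text{on }[0,T]\times M .
\end{equation}

The sources \eqref{eq:sources} are the same in both media, and $\|f_l\|_{H^s}\le C\lambda^{s+1}$. Lemma \ref{lem:fd} therefore gives
\[
\lambda^{(n-3)/2}|Q_1-Q_2|\le C\delta^{1/4}\lambda^N,\qquad N=4s+4+n .
\]
We now choose $\lambda=\delta^{-1/(8N)}$. Proposition \ref{prop:four} yields
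\begin{equation}\label{eq:prod}
\xi_1(x)^2\prod_{l=1}^4a_l^{(1)}(t_0,x)\approx\xi_2(x)^2\prod_{l=1}^4a_l^{(2)}(t_0,x)\quad\text{on }\mathcal P,
\end{equation}
where the superscript indicates the medium.

By the choice of $c_0$, the integrands in \eqref{eq:al} and \eqref{eq:a4} have arguments in $[-\frac12,\frac12]$. Hence all the amplitudes in \eqref{eq:prod} are bounded away from zero. Next, $W_1-W_2\approx F$ by \eqref{eq:F}. Both $F$ and $H$ vanish on the end pieces of the rays that carry the sources. So \eqref{eq:al} and \eqref{eq:a4} give
\[
\begin{aligned}
a_l^{(1)}/a_l^{(2)}&\approx\exp\bigl(\tfrac12IH(x,v_l)-i\kappa_lIF(t_0,x,v_l)\bigr),\qquad l\le3,\\
a_4^{(1)}/a_4^{(2)}&\approx\exp\bigl(\tfrac12IH(x,\nu)+i\kappa_4I^+F(t_0,x)\bigr).
\end{aligned}
\]
In the notation \eqref{eq:Theta} and \eqref{eq:Xi}, relation \eqref{eq:prod} becomes
\[
\exp\bigl(\tfrac12\Xi_{\ell,H}-i\Theta_F\bigr)\approx1 .
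\]
Both $\Xi_{\ell,H}$ and $\Theta_F$ are real, and $|\Theta_F|\le2$ by the choice of $c_0$. Therefore $\Xi_{\ell,H}\approx0$ and $\Theta_F\approx0$ on $\mathcal P$.

Lemma \ref{lem:inv} gives $\xi_1\approx\xi_2$ on $\mathcal T$ and $F\approx0$ on $\mathcal I\times\mathcal T$. Since $|\xi_j|\ge M_0^{-1}$, \eqref{eq:F} implies $u_1\approx u_2$ on $\mathcal I\times B$. For $t\le d_*+3\eta$, both $u_j$ vanish on $B$ by finite speed of propagation. The estimates for the derivatives follow from \eqref{eq:interp}.
\end{proof}

\subsection{Stable determination of the kernel}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\eta>0$ such that $t+2d(x)\le T-12\eta$ on $\mathcal K$. Let $x_*\notin\omega$ be a point in the projection of $\mathcal K$ to $M$. We claim that, for $x$ in a neighbourhood of $x_*$,
\begin{equation}\label{eq:claim}
\widetilde G(t,x)\approx0\qquad\text{for }0\le t\le T':=T-2d_*-9\eta .
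\end{equation}
If $(t,x)\in\mathcal K$ and $\dist(x,x_*)<\eta$, then $t\le T'$. The coefficients agree over $\omega$, and finitely many such neighbourhoods cover the rest of the projection of $\mathcal K$. So \eqref{eq:claim} and Proposition \ref{prop:int} imply the theorem.

Let $\Gamma$ be a symmetric tensor and $P$ a vector. If $\Gamma(\theta,\theta)-\langle P,\theta\rangle$ vanishes on a spherical cap, then it vanishes on the sphere, and so $\Gamma=0$ and $P=0$. We can therefore choose unit vectors $\theta_i$ close to $\nu(x_*)$, $1\le i\le n(n+3)/2$, for which the map
\begin{equation}\label{eq:matrix}
(\Gamma,P)\longmapsto\bigl(\Gamma(\theta_i,\theta_i)-\langle P,\theta_i\rangle\bigr)_i
\end{equation}
is invertible. Let $r_i$ be the distance function of Lemma \ref{lem:front} associated with $\theta_i$. Since $\nabla r_i(x_*)=\theta_i$, the map \eqref{eq:matrix} remains uniformly invertible when $\theta_i$ is replaced by $\nabla r_i(x)$, for $x$ near $x_*$.

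Fix such a point $x$. Let $f^i$ be the sources of Lemma \ref{lem:front}, and let $u_j^i$ solve $L_{G_j}u_j^i=f^i$. Then
\[
\dv(\widetilde G*\nabla u_2^i)=L_{G_1}(u_1^i-u_2^i).
\]
The operator $L_{G_1}$ is causal and local in space. By Proposition \ref{prop:int}, the right side is $\approx0$ at $x$ for $t\le T-d_*-3\eta$. Since $t_*<d_*+6\eta$, we obtain
\begin{equation}\label{eq:E}
E_i(t):=\bigl(\widetilde G^{ab}*\nabla_a\nabla_bu_2^i+(\dv\widetilde G)^b*\nabla_bu_2^i\bigr)(t_*+t,x)\approx0,\qquad 0\le t\le T'.
\end{equation}

We solve \eqref{eq:E} in time steps of length $\rho/2$. Take a smooth function $\chi(t)$ equal to one for $t\le t_*+\rho/2$ and to zero for $t\ge t_*+3\rho/4$. Write $E_i=E_i'+E_i''$, according to the splitting $u_2^i=\chi u_2^i+(1-\chi)u_2^i$. Put
\[
\mathbf G(t)=\bigl(\widetilde G(t,x),P(t)\bigr),\qquad P(t)=\int_0^t\dv\widetilde G(t',x)\,dt'.
\]
By \eqref{eq:front},
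\begin{equation}\label{eq:volterra}
\partial_t^{m-1}E_i'=a_i\bigl(\widetilde G(\nabla r_i,\nabla r_i)-\langle P,\nabla r_i\rangle\bigr)+\int_0^t\mathbf k_i(t-t')\,\mathbf G(t')\,dt',
\end{equation}
where $c\le a_i\le C$ and the kernels $\mathbf k_i$ are bounded. Since $\mathbf G$ is bounded in $C^1$, this also shows that $\partial_t^mE_i'$ is bounded.

Suppose that $\widetilde G\approx0$ and $\dv\widetilde G\approx0$ on $[0,\tau)\times\{x\}$. For $\tau=0$ this assumption is empty. Let $\tau'=\min\{\tau+\rho/2,T'\}$. For $t\le\tau'$, the term $E_i''(t)$ involves the kernel only at times in $[0,\tau)$. As $u_2^i$ is bounded in $C^2$, we get $E_i''\approx0$ on $[0,\tau']$.

By \eqref{eq:E}, $E_i'\approx0$ on $[0,\tau']$. Interpolation in time gives $\partial_t^{m-1}E_i'\approx0$ there. Because \eqref{eq:matrix} is invertible, \eqref{eq:volterra} is a Volterra system of the second kind for $\mathbf G$. Gr\"onwall's inequality yields $\mathbf G\approx0$ on $[0,\tau']$. One more interpolation gives $\dv\widetilde G=\partial_tP\approx0$ on this interval.

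After at most $2T/\rho+1$ steps we reach $T'$. All constants are uniform in $x$ near $x_*$, which proves \eqref{eq:claim}.
\end{proof}

\subsection{Instability for the linear equation}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
After shrinking $B$, we may assume that there is a smooth real function $\psi$ on $B$ with $d\psi\ne0$. Choose nonzero real functions $\chi\in C_c^\infty(B)$ and $\beta\in C_c^\infty(t_1,t_2)$, and set
\[
G_k^\pm(t,x)=\pm k^{-K}\beta(t)\chi(x)\cos(k\psi(x))\,g .
\]
These kernels are bounded in $C^K$, and their difference is at least $ck^{-K}$ in $L^\infty$ for large $k$.

Let $\mathcal Bu=\dv(G_k^+*\nabla u)$. For $f\in C_c^\infty(\omega_T)$, let $u_0=\square^{-1}f$ be the forward solution. The solutions for the two kernels are
\[
u^\pm=\sum_{0\le j\le T/t_1}(\pm\square^{-1}\mathcal B)^ju_0 .
\]
The series terminates because each application of $\mathcal B$ delays the support by $t_1$. Only the terms with odd $j$ contribute to $u^+-u^-$. We normalize $\|f\|_{L^2}\le1$.

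Consider finite sums $\sum_le^{ilk\psi}a_l$, over integers $l$ of one parity, with the following properties. The amplitudes vanish for $t\le0$. All their derivatives are $O(k^C)$, with $C$ independent of the order of the derivative. For $l\neq0$, the amplitude $a_l$ is supported over $\supp\chi$. We call a function \emph{even} or \emph{odd} if it equals such a sum, with that parity, up to an error of any prescribed order $O(k^{-N})$ in $C^N$.

The function $\beta*u_0$ is smooth in $t$ with values in $H^1(M)$, and it solves the homogeneous wave equation over $B$. By elliptic regularity in $x$, all its derivatives over $\supp\chi$ are bounded in terms of $\|f\|_{L^2}$. Thus $\mathcal Bu_0$ is odd.

Clearly $\mathcal B$ reverses the parity. We check that $\square^{-1}$ preserves it. For $l=0$ this follows from the energy estimate. For $l\ne0$,
\[
\square(e^{ilk\psi}a)=e^{ilk\psi}\bigl(l^2k^2|d\psi|^2a+O(k)\bigr),
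\]
where the last term is a differential operator applied to $a$. Successive division by $l^2k^2|d\psi|^2$ gives a solution of the required form, with the same support, up to an error of arbitrarily high order. The energy estimate controls the correction.

It follows that $(\square^{-1}\mathcal B)^ju_0$ is odd for odd $j$. An odd sum has no term with $l=0$, so it vanishes over $\omega$. Hence $\|u^+-u^-\|_{L^2(\omega_T)}\le C_Nk^{-N}$ for every $N$, uniformly in $f$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Local measurements of small nonlinear waves determine a general anisotropic memory kernel with H\"older stability, throughout the region from which a signal can return. Linear measurements admit no such estimate. The improvement comes from Proposition \ref{prop:int}, which turns the nonlinear data into interior data for the linear equation.

Three questions are not addressed here. The first is the case $n=2$, where the conformal Killing operator in Lemma \ref{lem:inv} is not of finite type. The second is the simultaneous stable recovery of the metric. The third concerns kernels that are singular at $t=0$, which attenuate high frequency beams much more strongly.

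\begin{thebibliography}{99}

\bibitem{AUZ} S. Acosta, G. Uhlmann and J. Zhai, Nonlinear ultrasound imaging modeled by a Westervelt equation, \emph{SIAM J. Appl. Math.} 82 (2022), 408--426.

\bibitem{Bal} G. Bal, Hybrid inverse problems and internal functionals, in \emph{Inverse Problems and Applications: Inside Out II}, MSRI Publ. 60, Cambridge University Press, 2013.

\bibitem{dBO} M. de Buhan and A. Osses, Logarithmic stability in determination of a 3D viscoelastic coefficient and a numerical example, \emph{Inverse Problems} 26 (2010), 095006.

\bibitem{BDU} A. L. Bukhgeim, G. V. Dyatlov and G. Uhlmann, Reconstruction of the memory from partial boundary measurements, in \emph{Mathematical Results in Quantum Mechanics (Taxco, 2001)}, Contemp. Math. 307, 2002, 39--46.

\bibitem{CLOP} X. Chen, M. Lassas, L. Oksanen and G. P. Paternain, Detection of Hermitian connections in wave equations with cubic non-linearity, \emph{J. Eur. Math. Soc.} 24 (2022), 2191--2232.

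\bibitem{CdHS} G. Covi, M. de Hoop and M. Salo, Propagation of singularities and inverse problems for the viscoacoustic wave equation, arXiv:2603.24497.

\bibitem{DD} H. Diao and U. Durdiev, Single-measurement H\"older stability for a spatial coefficient in a wave equation with principal memory, arXiv:2610.15045.

\bibitem{Dy} G. V. Dyatlov, Determination of the memory kernel from boundary measurements on a finite time interval, \emph{J. Inverse Ill-Posed Probl.} 11 (2003).

\bibitem{FO} A. Feizmohammadi and L. Oksanen, Recovery of zeroth order coefficients in non-linear wave equations, \emph{J. Inst. Math. Jussieu} 21 (2022), 367--393.

\bibitem{FQZZ} S.-R. Fu, D. Qiu, T. Zheng and T. Zhou, Stable determination of coefficients for the nonlinear third-order acoustic equations, arXiv:2609.12974.

\bibitem{GS} H. Grebnev and P. Stefanov, High frequency wave propagation for the viscoelastic wave equation with singular memory, arXiv:2608.30138.

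\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{ISL} N. Ichida, T. Sato and M. Linzer, Imaging the nonlinear ultrasonic parameter of a medium, \emph{Ultrasonic Imaging} 5 (1983), 295--299.

\bibitem{Ja} J. Janno, Recovering a time- and space-dependent kernel in a hyperbolic integro-differential equation from a restricted Dirichlet-to-Neumann operator, \emph{Electron. J. Differential Equations} (2004).

\bibitem{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, 2001.

\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, \emph{Invent. Math.} 212 (2018), 781--857.

\bibitem{LLPoT} M. Lassas, T. Liimatainen, V. Pohjola and T. Tyni, Gaussian beam interactions and inverse source problems for nonlinear wave equations, preprint, 2025.

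\bibitem{LLPT} M. Lassas, T. Liimatainen, L. Potenciano-Machado and T. Tyni, Stability and Lorentzian geometry for an inverse problem of a semilinear wave equation, \emph{Anal. PDE} 18 (2025), 1065--1118.

\bibitem{Ma} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001), 1435--1444.

\bibitem{Ra} J. Ralston, Gaussian beams and the propagation of singularities, in \emph{Studies in Partial Differential Equations}, MAA Stud. Math. 23, 1982, 206--248.

\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{UZ} G. Uhlmann and Y. Zhang, An inverse boundary value problem arising in nonlinear acoustics, \emph{SIAM J. Math. Anal.} 55 (2023), 1364--1404.

\bibitem{We} M. Wendels, Stable determination of the nonlinear parameter in the nondiffusive Westervelt equation from the Dirichlet-to-Neumann map, arXiv:2510.02553.

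\end{thebibliography}

\end{document}
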